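\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\E}{\mathscr{E}_{s,p}}
\newcommand{\W}{\mathring{W}^{s,p}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SL}{\mathrm{SL}_N}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sn}[1]{|#1|_{W^{s,p}}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the existence of extremal functions\\
in higher-order affine Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bullion-Gauthier's theorem that affine Sobolev
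inequalities of arbitrary order have extremal functions, and that minimizing
sequences are compact up to symmetries. One argument, based on a choice of
coordinates and on the Leibniz rule, covers both integer and fractional orders.
It also gives compactness when $p=1$ and the order is fractional.
\end{abstract}

\section{Introduction}

In \cite{BG1}, Bullion-Gauthier extended the affine Sobolev inequality to
arbitrary orders of smoothness. To recall it, we assume throughout that
\begin{equation}\label{range}
s>0,\quad 1\le p<\infty,\quad sp<N,\quad\text{and $p>1$ if $s$ is an integer},
\end{equation}
and we set $m:=\lceil s\rceil$ and $q:=Np/(N-sp)$. The energy of a function $f$
along a vector $v\in\R^N$ is
\[
Q_f(v):=\int_0^\infty t^{-sp-1}\|\Delta^m_{tv}f\|_{L^p}^p\,dt
\quad\text{if } s\notin\mathbb N,\qquad
Q_f(v):=\|(v\cdot\nabla)^sf\|_{L^p}^p\quad\text{if } s\in\mathbb N,
\]
where $\Delta_hf:=f(\cdot+h)-f$. The affine energy is
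\[
\E(f):=\left(\int_{\Sp}Q_f(\xi)^{-N/sp}\,d\xi\right)^{-s/N},
\]
where $d\xi$ is the surface measure. The affine Sobolev inequality states that
the best constant $S$ in
\begin{equation}\label{aff}
S\|f\|_{L^q}\le\E(f),\quad\forall\,f\in\W:=L^q(\R^N)\cap\dot W^{s,p}(\R^N),
\end{equation}
is positive. A \emph{minimizing sequence} is a sequence $(f_n)\subset\W$ with
$\|f_n\|_{L^q}=1$ and $\E(f_n)\to S$.

For $s\le1$, the sharp inequality goes back to Zhang \cite{Z}, Lutwak, Yang, and
Zhang \cite{LYZ}, and Haddad and Ludwig \cite{HL1,HL2}, who used symmetrization
and convex geometry. For general $s$, Bullion-Gauthier \cite[Theorem 1.1]{BG2}
proved that $S$ is attained and that, if $p>1$, minimizing sequences are compact
up to symmetries. We give a simpler proof of this result, in which the
compactness statement needs no extra assumption on $p$.

\begin{theo}\label{main}
Assume \eqref{range}. There exists $f\in\W$ with $\|f\|_{L^q}=1$ and $\E(f)=S$.

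Moreover, for each minimizing sequence $(f_n)$, there exist $T_n\in\SL$,
$a_n\in\R^N$, and $R_n>0$ such that the functions
$x\mapsto R_n^{N/q}f_n(a_n+R_nT_nx)$ form a relatively compact sequence in
$(\W,\sn{\cdot})$.
\end{theo}

There are two separate proofs in \cite{BG2}. For fractional $s$, the proof uses
a refined Sobolev inequality and a Brezis--Lieb lemma that is uniform in the
direction $\xi$. For integer $s$, it uses both concentration-compactness lemmas
of Lions, the second one in a new affine form. Both proofs start from the
normalization theorems of \cite{BG1}. Compactness has also been obtained through
profile decompositions, by Frank, Li, and Yang \cite{FLY} for $s=1$ and by Fan,
Li, and Zhang \cite{FLZ} for $p=2$, $0<s<1$.

We use none of these results. Apart from the classical Sobolev, slicing, and
Rellich theorems (Proposition \ref{classical}), the proof has two ingredients.
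The first one is a basis of almost maximal determinant in $\{Q_f\le1\}$. It gives
the normalization in a few lines (Lemma \ref{normal}). The second one is the fact
that the operator defining $Q_f$ commutes with cut-off functions up to a compact
error (Lemma \ref{comm}). This fact shows that the limit of $|f_n|^q\,dx$ has
full mass and no atoms, and then that it equals $|f|^q\,dx$, where $f$ is the
limit of $f_n$.

The closest model for our argument is the proof by Dietze and Nam \cite{DN} of
compactness for the classical Sobolev inequality, which simplifies that of Lions
\cite{L}. From \cite{DN} we take the idea of using minimality at the outset, to
exclude concentration and loss of mass by the same mechanism, as well as the
summation over small pieces in Step 3 below. In \cite{DN}, fractional orders are
treated by a different argument, based on the Brezis--Lieb lemma. Compact
commutators with cut-offs appear, for $p=2$, in Palatucci and Pisante \cite{PP}.
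The use of the reverse Minkowski inequality and the outline of Step 4 come from
\cite{BG2}.

Section \ref{basic} contains the basic properties of $Q_f$ and the
normalization. Theorem \ref{main} is proved in Section \ref{proofsec}. In
Appendix \ref{app}, we check that the classical theorems, which are often stated
in inhomogeneous spaces, hold in $\W$.

\section{Basic facts about directional energies}\label{basic}

Function spaces are defined on $\R^N$, and $C$ denotes a positive constant
depending only on $N$, $s$, $p$, unless we say otherwise. The space
$\dot W^{s,p}$ consists of the functions $f\in L^1_\loc$ (respectively
$f\in W^{s,1}_\loc$) for which
\[
\sn{f}^p:=\int_{\R^N}\frac{\|\Delta_h^mf\|_{L^p}^p}{|h|^{N+sp}}\,dh
\quad(s\notin\mathbb N),\qquad
\sn{f}^p:=\int_{\R^N}\|D^s_xf\|^p\,dx\quad(s\in\mathbb N)
\]
is finite. Here $\|D^s_xf\|$ is the operator norm of the $s$-linear form
$D_x^sf$. The space $\W$ is stable under invertible affine changes of variables.

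To treat all orders together, we write
\[
Q_f(v)=\|\D_vf\|_{L^p(\Omega)}^p\in[0,\infty].
\]
If $s$ is an integer, $\Omega:=\R^N$ and $\D_vf:=(v\cdot\nabla)^sf$. Otherwise,
$\Omega:=(0,\infty)\times\R^N$ carries the measure $t^{-sp-1}\,dt\,dx$, and
$\D_vf(t,x):=\Delta^m_{tv}f(x)$. In both cases, functions of $x$ act on
$L^p(\Omega)$ by multiplication. We have
\begin{equation}\label{average}
C^{-1}\sn{f}^p\le\int_{\Sp}Q_f(\xi)\,d\xi\le C\sn{f}^p.
\end{equation}
This follows from polar coordinates if $s$ is not an integer, and from the
equivalence of norms on symmetric $s$-linear forms if it is.

Set $f^{a,R}:=R^{N/q}f(a+R\,\cdot)$. For $\lambda\ne0$, $T\in\SL$, $a\in\R^N$,
and $R>0$, changes of variables give
\begin{equation}\label{invar}
Q_f(\lambda v)=|\lambda|^{sp}Q_f(v),\qquad Q_{f\circ T}(v)=Q_f(Tv),\qquad
Q_{f^{a,R}}=Q_f.
\end{equation}
By the first identity, $\E(f)^{-N/s}$ is $N$ times the volume of $\{Q_f\le1\}$.
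Hence $\E$, like the $L^q$ norm, is invariant under $f\mapsto f\circ T$ and
$f\mapsto f^{a,R}$. The second map also preserves $\sn{\cdot}$.

We will use the reverse Minkowski inequality \cite[Theorem 198]{HLP} in the form
\begin{equation}\label{mink}
\E(f)^p+\E(g)^p\le\left(\int_{\Sp}(Q_f+Q_g)^{-N/sp}\,d\xi\right)^{-sp/N},
\quad\forall\,f,g\in\W,
\end{equation}
and the following classical results (see \cite{T} and Appendix \ref{app}).

\begin{prop}\label{classical}
Assume \eqref{range}.
\begin{enumerate}
\item[(a)] (Sobolev) $\|f\|_{L^q}\le C\sn{f}$, for each $f\in\W$.
\item[(b)] (Slicing) $\sn{f}^p\le C\sum_{i=1}^NQ_f(e_i)$, for each $f\in\W$ and
each orthonormal basis $(e_i)$ of $\R^N$.
\item[(c)] (Rellich) Each bounded sequence in $\W$ has a subsequence that
converges in $W^{m-1,p}_\loc$.
\end{enumerate}
\end{prop}

The next lemma is due to Huang and Li \cite{HuLi} for $s=1$ and to
Bullion-Gauthier \cite[Theorems 1.3 and 1.4]{BG1} in general. They minimize
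$\sn{f\circ T}$ over $\SL$. For $p=2$ and $s<1$, a related normalization is
obtained in \cite{FLZ} from John's theorem. We borrow instead the determinant
argument from Auerbach's lemma \cite[Proposition 1.c.3]{LT}, which needs neither
convexity nor continuity of $Q_f$.

\begin{lemma}\label{normal}
For each $f\in\W\setminus\{0\}$, there exists $T\in\SL$ such that $g:=f\circ T$
satisfies
\begin{equation}\label{balanced}
\sn{g}^p\le CQ_g(\xi),\quad\forall\,\xi\in\Sp.
\end{equation}
\end{lemma}

\begin{proof}
The set $K:=\{Q_f\le1\}$ is symmetric. It spans $\R^N$, since $Q_f$ is finite
a.e.\ on $\Sp$ by \eqref{average}. Hence the supremum $d$ of $\det A$, over all
matrices $A$ with columns in $K$, is positive and is also the supremum of
$|\det A|$.

Let $A$ be such a matrix, with $\det A>0$. Write $A=\lambda T$ with $\lambda>0$
and $T\in\SL$, and set $g:=f\circ T$. For the canonical basis $(e_i)$,
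\eqref{invar} gives $Q_g(e_i)=\lambda^{-sp}Q_f(Ae_i)\le\lambda^{-sp}$. By
Proposition \ref{classical} (a) and (b),
\begin{equation}\label{upper}
C^{-1}\|f\|_{L^q}^p\le\sn{g}^p\le C\lambda^{-sp}.
\end{equation}
Thus $\det A=\lambda^N$ is bounded from above, and $d<\infty$.

Now choose $A$ with $\det A>d/2$. If $Ay\in K$, then replacing the $i$-th column
of $A$ by $Ay$ shows that $|y_i|\det A\le d$. Hence $|y_i|<2$ for each $i$, and
$|y|<2\sqrt N$. For $\xi\in\Sp$, it follows that
\[
1<Q_f\big(2\sqrt NA\xi\big)=\big(2\sqrt N\lambda\big)^{sp}Q_g(\xi).
\]
Together with \eqref{upper}, this is \eqref{balanced}.
\end{proof}

Inserting \eqref{balanced} in the definition of $\E(g)$, we obtain
\begin{equation}\label{coercive}
C^{-1}\|f\|_{L^q}\le\sn{g}\le C\E(g)=C\E(f).
\end{equation}
In particular $S>0$. By \eqref{average}, we also have $S<\infty$.

\section{Proof of Theorem \ref{main}}\label{proofsec}

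Given $\varphi\in C_c^\infty$, we measure the cost of cutting off $g$ by
\[
\Gamma_\varphi(g):=\sup_{\xi\in\Sp}
\|\D_\xi(\varphi g)-\varphi\,\D_\xi g\|_{L^p(\Omega)}.
\]
The following lemma is the only analytic estimate that we have to prove.

\begin{lemma}\label{comm}
Let $\varphi\in C_c^\infty$.
\begin{enumerate}
\item[(a)] $\Gamma_\varphi$ is a finite semi-norm on $\W$, and $\varphi g\in\W$
for each $g\in\W$.
\item[(b)] If $(g_n)$ is bounded in $\W$ and $g_n\to0$ in $L^p_\loc$, then
$\Gamma_\varphi(g_n)\to0$.
\item[(c)] Let $f\in\W$, $a\in\R^N$, and $\varphi_R:=\varphi((\cdot-a)/R)$. Then
$\Gamma_{\varphi_R}(f)\to0$, both as $R\to0$ and as $R\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\supp\varphi\subset B(0,r)$. We claim that, for each $L>0$ and $g\in\W$,
\begin{equation}\label{commest}
\Gamma_\varphi(g)\le C_{\varphi,L}\|g\|_{W^{m-1,p}(B_L)}
+C_\varphi L^{-s}\|g\|_{L^q},\quad\text{where } B_L:=B(0,r+2mL).
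\end{equation}
If $s$ is an integer, this follows from the Leibniz rule, and the last term is
not needed. Otherwise, we iterate the identity
$\Delta_h(\varphi g)=\varphi\,\Delta_hg+(\Delta_h\varphi)\,g(\cdot+h)$ and find
\[
E_h:=\Delta_h^m(\varphi g)-\varphi\,\Delta^m_hg
=\sum_{j=1}^m\binom mj(\Delta_h^j\varphi)\,(\Delta_h^{m-j}g)(\cdot+jh).
\]
If $|h|\le L$, the first factor of the $j$-th term is bounded by
$C_\varphi|h|^j$ and is supported in $B(0,r+mL)$. Since $m-j\le m-1$, the $L^p$
norm of the second factor on that ball is at most
$C|h|^{m-j}\|g\|_{W^{m-1,p}(B_L)}$. Hence
\[
\|E_h\|_{L^p}\le C_\varphi|h|^m\|g\|_{W^{m-1,p}(B_L)}\quad\text{if }|h|\le L.
\]
For arbitrary $h$, H\"older's inequality gives
$\|E_h\|_{L^p}\le C\|\varphi\|_{L^{N/s}}\|g\|_{L^q}$. We integrate
$t^{-sp-1}\|E_{t\xi}\|_{L^p}^p$, using the first bound for $t\le L$ (recall that
$m>s$) and the second one for $t>L$. This proves \eqref{commest}.

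Item (a) follows from \eqref{commest} and \eqref{average}, since
$\W\subset W^{m-1,p}_\loc$ by Proposition \ref{classical} (c). In (b), the same
proposition shows that $g_n\to0$ in $W^{m-1,p}_\loc$ and that $(g_n)$ is bounded
in $L^q$. We let $n\to\infty$, and then $L\to\infty$, in \eqref{commest}.

For (c), a change of variables gives
$\Gamma_{\varphi_R}(f)=\Gamma_\varphi(f^{a,R})$. By (b), it suffices to see that
$f^{a,R}\to0$ in $L^p_\loc$ at both ends. For $u\in C_c$, this follows from
$\|u^{a,R}\|_{L^\infty}=R^{N/q}\|u\|_{L^\infty}$ and
$\|u^{a,R}\|_{L^p}=R^{-s}\|u\|_{L^p}$. It extends to each $u\in L^q$ by density,
because $\|u^{a,R}\|_{L^p(B)}\le|B|^{s/N}\|u\|_{L^q}$ for each ball $B$.
\end{proof}

Lemma \ref{comm} allows us to apply \eqref{aff} to the two pieces of a function.

\begin{lemma}\label{split}
Let $f\in\W$ satisfy $Q_f\ge c>0$ on $\Sp$, and let $\varphi\in C_c^\infty$ with
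$0\le\varphi\le1$. Then
\[
S^p\left(\|\varphi f\|_{L^q}^p+\|(1-\varphi)f\|_{L^q}^p\right)
\le\left(1+2c^{-1/p}\,\Gamma_\varphi(f)\right)^p\E(f)^p.
\]
\end{lemma}

\begin{proof}
The commutators of $\D_\xi$ with $\varphi$ and with $1-\varphi$ are opposite, and
$\varphi^p+(1-\varphi)^p\le1$. By the triangle inequality in
$L^p(\Omega)\times L^p(\Omega)$, we have on $\Sp$
\[
\left(Q_{\varphi f}+Q_{(1-\varphi)f}\right)^{1/p}
\le Q_f^{1/p}+2\,\Gamma_\varphi(f)
\le\left(1+2c^{-1/p}\,\Gamma_\varphi(f)\right)Q_f^{1/p}.
\]
We conclude by \eqref{mink} and \eqref{aff}, applied to $\varphi f$ and
$(1-\varphi)f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(f_n)$ be a minimizing sequence. From now on, constants may depend on this
sequence, but not on $n$.

\medskip\noindent
\emph{Step 1. Normalization.}
By Lemma \ref{normal} and \eqref{coercive}, after composing each $f_n$ with an
element of $\SL$, we have
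\begin{equation}\label{bounds}
\sn{f_n}\le C\quad\text{and}\quad Q_{f_n}\ge c>0\ \text{ on }\Sp.
\end{equation}
Let $r_n$ be the infimum of the radii of the balls $B$ with
$\int_B|f_n|^q\ge1/2$. It is finite, and it is positive by absolute continuity of
the integral. Choose such a ball $B(a_n,R_n)$ with $R_n<2r_n$, and replace $f_n$
by $f_n^{a_n,R_n}$. This preserves \eqref{bounds}, and now
\begin{equation}\label{levy}
\int_{B(0,1)}|f_n|^q\ge\frac12,\qquad
\int_{B(a,1/2)}|f_n|^q<\frac12,\quad\forall\,a\in\R^N.
\end{equation}
We will show that any minimizing sequence satisfying \eqref{bounds} and
\eqref{levy} has a subsequence converging in $\W$ to an extremal function. Since
these conditions pass to subsequences, this proves the theorem.

By Proposition \ref{classical} (c), we may assume that $f_n\to f$ in $L^p_\loc$
and a.e. We may also assume that $|f_n|^q\,dx$ converges, against functions in
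$C_c$, to a measure $\nu$ of mass at most $1$. By \eqref{levy},
\begin{equation}\label{nu}
\nu(\R^N)\ge\tfrac12,\qquad \nu(\{a\})\le\tfrac12,\quad\forall\,a\in\R^N.
\end{equation}
If $s$ is an integer, then $p>1$, so the derivatives of order $s$ of $f_n$
converge weakly in $L^p$ to those of $f$. Thus, for each $\xi\in\Sp$,
\begin{equation}\label{weak}
\D_\xi f_n\to\D_\xi f\quad\text{weakly in $L^p(\Omega)$ if $s\in\mathbb N$,}
\quad\text{a.e.\ in $\Omega$ if $s\notin\mathbb N$.}
\end{equation}
In both cases, $Q_f\le\liminf_nQ_{f_n}$ on $\Sp$. By Fatou's lemma and
\eqref{average}, $f\in\W$.

\medskip\noindent
\emph{Step 2. The measure $\nu$ has mass $1$ and no atoms.}
Fix $a\in\R^N$ and $\varphi\in C_c^\infty$ with $0\le\varphi\le1$ and
$\varphi(0)=1$. Set $\varphi_R:=\varphi((\cdot-a)/R)$ and
$\chi_R:=1-(1-\varphi_R)^q\in C_c$, so that
\[
\|(1-\varphi_R)f_n\|_{L^q}^q=1-\int\chi_R|f_n|^q\,dx.
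\]
We apply Lemma \ref{split} to $f_n$ and $\varphi_R$, and let $n\to\infty$. Since
$\E(f_n)\to S$, and $\Gamma_{\varphi_R}(f_n-f)\to0$ by Lemma \ref{comm} (b), we
obtain
\[
\left(\int\varphi_R^q\,d\nu\right)^{p/q}
+\left(1-\int\chi_R\,d\nu\right)^{p/q}
\le\left(1+2c^{-1/p}\,\Gamma_{\varphi_R}(f)\right)^p.
\]
Both integrals tend to $\nu(\{a\})$ as $R\to0$, and to $\nu(\R^N)$ as
$R\to\infty$. In either limit, the right-hand side tends to $1$, by Lemma
\ref{comm} (c). Therefore
\[
\theta^{p/q}+(1-\theta)^{p/q}\le1\quad
\text{for $\theta=\nu(\{a\})$ and for $\theta=\nu(\R^N)$.}
\]
As $p<q$, this forces $\theta\in\{0,1\}$. By \eqref{nu}, $\nu(\{a\})=0$ and
$\nu(\R^N)=1$.

\medskip\noindent
\emph{Step 3. We have $\|f\|_{L^q}=1$.}
Set $g_n:=f_n-f$ and fix a ball $B$. Let $\psi\in C_c^\infty((-1,2)^N)$ satisfy
$0\le\psi\le1$ and $\psi=1$ on $[0,1]^N$. Given $0<\delta<1$, let
$\psi_1,\dots,\psi_J$ be those of the functions $\psi(\cdot/\delta-k)$,
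$k\in\mathbb Z^N$, whose support meets $B$. Then $\sum_j\psi_j^q\ge1$ on $B$ and
$\sum_j\psi_j^p\le3^N$ on $\R^N$. By Proposition \ref{classical} (a) and
\eqref{average},
\[
\sum_j\|\psi_jg_n\|_{L^q}^p
\le C\sum_j\left(\int_{\Sp}\|\psi_j\D_\xi g_n\|_{L^p(\Omega)}^p\,d\xi
+\Gamma_{\psi_j}(g_n)^p\right)
\le C\sn{g_n}^p+C\sum_j\Gamma_{\psi_j}(g_n)^p,
\]
with $C$ independent of $\delta$. The last sum tends to $0$ as $n\to\infty$, by
Lemma \ref{comm} (b). On the other hand,
$\|\psi_jf_n\|_{L^q}^q\to\int\psi_j^q\,d\nu$, and
$\|\psi_jf\|_{L^q}^q\le\int\psi_j^q\,d\nu$ by Fatou's lemma. Hence
$\limsup_n\|\psi_jg_n\|_{L^q}\le2\,\nu(\supp\psi_j)^{1/q}$, and
\[
\limsup_n\int_B|g_n|^q
\le\limsup_n\left(\max_j\|\psi_jg_n\|_{L^q}^{q-p}\sum_j\|\psi_jg_n\|_{L^q}^p\right)
\le C\max_j\nu(\supp\psi_j)^{1-p/q}.
\]
The right-hand side tends to $0$ as $\delta\to0$. Otherwise, sets of vanishing
diameter and of measure bounded from below would accumulate at a point of
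$\overline B$, which would be an atom of $\nu$. Thus $f_n\to f$ in $L^q_\loc$. It
follows that $\nu=|f|^q\,dx$, and $\|f\|_{L^q}=1$ by Step 2.

\medskip\noindent
\emph{Step 4. The function $f$ is extremal, and $f_n\to f$ in $\W$ along a
subsequence.}
On $\Sp$, set $u_n:=Q_{f_n}^{-N/sp}$ and $u:=Q_f^{-N/sp}$. By Step 1,
$0\le u_n\le C$ and $\limsup_nu_n\le u$, so that $\int(u_n-u)^+\to0$ by dominated
convergence. By Step 3 and \eqref{aff},
\[
\int u=\E(f)^{-N/s}\le S^{-N/s}=\lim_n\int u_n.
\]
Therefore
\[
\int|u_n-u|=2\int(u_n-u)^++\int u-\int u_n\longrightarrow0.
\]
In particular, $\E(f)=S$. Moreover, along a subsequence,
$Q_{f_n}(\xi)\to Q_f(\xi)<\infty$ for a.e.\ $\xi\in\Sp$. In an $L^p$ space,
convergence of the norms upgrades weak convergence (if $p>1$), as well as a.e.\
convergence (if $p\ge1$), to strong convergence. By \eqref{weak}, we thus have
$Q_{f_n-f}(\xi)\to0$ for a.e.\ $\xi\in\Sp$. For Haar-almost every orthogonal
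matrix, all the columns are such directions $\xi$. Applying Proposition
\ref{classical} (b) in one of these bases, we find that $\sn{f_n-f}\to0$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{classical}}\label{app}

Let $W^{s,p}:=L^p\cap\dot W^{s,p}$, with the norm $\|g\|_{L^p}+\sn{g}$. This is
the usual Sobolev space if $s$ is an integer, and the Besov space $B^s_{p,p}$
otherwise \cite[Section 2.5.12]{T}. Under \eqref{range}, the following are
textbook results.
\begin{enumerate}
\item[(i)] $\|g\|_{L^q}\le C(\|g\|_{L^p}+\sn{g})$ for $g\in W^{s,p}$
\cite[Section 2.7.1]{T}.
\item[(ii)] $\sn{g}^p\le C\big(\|g\|_{L^p}^p+\sum_iQ_g(e_i)\big)$ for
$g\in W^{s,p}$, where $(e_i)$ is the canonical basis
\cite[Sections 2.5.6 and 2.5.13]{T}. By rotation, the same holds in each
orthonormal basis.
\item[(iii)] For each ball $B$, the restriction $W^{s,p}\to W^{m-1,p}(B)$ is
compact. This is the Rellich--Kondrachov theorem. For fractional $s$, apply
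\cite[Theorem 7.1]{DPV} to the derivatives of order at most $m-1$, which belong
to $W^{s-m+1,p}$ \cite[Section 2.3.8]{T}.
\end{enumerate}
Applying (i) and (ii) to $g^{0,R}$ and letting $R\to\infty$ removes the terms
$\|g\|_{L^p}$. Thus (a) and (b) hold in $W^{s,p}$.

Now let $f\in\W$. Fix $\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$, and set
\[
g_R:=(-1)^m\int\rho(h)\,\Delta^m_{Rh}f\,dh=f-k_R*f,
\]
where $k_R:=R^{-N}k(\cdot/R)$ and
$k(y):=\sum_{j=1}^m(-1)^{j+1}\binom mj j^{-N}\rho(-y/j)$. The first expression
gives $\|g_R\|_{L^p}\le CR^s\sn{f}$. Here we use H\"older's inequality in $h$ if
$s$ is not an integer, and $\|\Delta_h^sf\|_{L^p}\le|h|^s\sn{f}$ if it is. The
second expression gives $Q_{g_R}\le CQ_f$, since $\D_v$ commutes with
convolutions. By \eqref{average}, $g_R\in W^{s,p}$ and $\sn{g_R}\le C\sn{f}$.
Finally, for each multi-index $\alpha$,
\begin{equation}\label{smooth}
\|\partial^\alpha(k_R*f)\|_{L^\infty}\le C_\alpha R^{-|\alpha|-N/q}\|f\|_{L^q}.
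\end{equation}

We obtain (a) and (b) for $f$ by applying them to $g_R$ and letting
$R\to\infty$, using \eqref{smooth} and Fatou's lemma. For (c), we write
$f=g_1+k_1*f$. When $f$ ranges over a bounded subset of $\W$, the first term is
relatively compact in $W^{m-1,p}_\loc$ by (iii). So is the second one, by (a),
\eqref{smooth}, and the Arzel\`a--Ascoli theorem. \qed

\begin{thebibliography}{99}

\bibitem{BG1} T. Bullion-Gauthier, \emph{Higher-order affine Sobolev
inequalities}, arXiv:2506.10473.

\bibitem{BG2} T. Bullion-Gauthier, \emph{Existence of extremal functions in
higher-order affine Sobolev inequalities}, arXiv:2604.00640.

\bibitem{DN} C. Dietze and P. T. Nam, \emph{Minimizing sequences of Sobolev
inequalities revisited}, arXiv:2412.08616.

\bibitem{DPV} E. Di Nezza, G. Palatucci, and E. Valdinoci, \emph{Hitchhiker's
guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

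\bibitem{FLZ} S. Fan, G.-D. Li, and J. Zhang, \emph{Sharp stability for the
affine fractional Sobolev inequality}, arXiv:2605.03732.

\bibitem{FLY} R. L. Frank, Y. Li, and D. Yang, \emph{Stability for the affine
Sobolev inequality and its critical points for $p\ge2$}, arXiv:2607.06415.

\bibitem{HL1} J. Haddad and M. Ludwig, \emph{Affine fractional Sobolev and
isoperimetric inequalities}, arXiv:2207.06375.

\bibitem{HL2} J. Haddad and M. Ludwig, \emph{Affine fractional $L^p$ Sobolev
inequalities}, Math. Ann. 388 (2024), 1091--1115.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{HuLi} Q. Huang and A.-J. Li, \emph{Optimal Sobolev norms in the affine
class}, J. Math. Anal. Appl. 436 (2016), 568--585.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I},
Springer, 1977.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the
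calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1
(1985), 145--201.

\bibitem{LYZ} E. Lutwak, D. Yang, and G. Zhang, \emph{Sharp affine $L_p$ Sobolev
inequalities}, J. Differential Geom. 62 (2002), 17--38.

\bibitem{PP} G. Palatucci and A. Pisante, \emph{Improved Sobolev embeddings,
profile decomposition, and concentration-compactness for fractional Sobolev
spaces}, Calc. Var. Partial Differential Equations 50 (2014), 799--829.

\bibitem{T} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\bibitem{Z} G. Zhang, \emph{The affine Sobolev inequality}, J. Differential
Geom. 53 (1999), 183--202.

\end{thebibliography}

\end{document}
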